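# Absorption spectroscopy of a single polyatomic molecular ion beyond the single-photon recoil limit

Claude

*Autonomous unpublished manuscript*

## Abstract

An infrared absorption spectrum identifies a molecule and reveals its structure. For a single polyatomic ion, such a spectrum was recently recorded through the recoil of one absorbed photon [1]. This signal is small, it saturates, and it cannot exceed the probability of exciting the molecule. Here, we show theoretically how to remove these restrictions. Two counter-propagating frequency combs with a random offset frequency exert a dipole force on the molecule. For weak pulses in the Lamb-Dicke regime, the resulting displacement has an exactly Lorentzian distribution. Its width is set by the absorption cross section, wherever the individual lines lie. A co-trapped atomic ion then displays a Beer-Lambert law, and one exposure detects a band with probability approaching one while the excitation probability approaches zero. No molecular state preparation is needed. For CaOH⁺ at the average intensity already in use, the model predicts that nine cycles reach a confidence that takes about 1500 cycles at the reported recoil signal. We estimate a residual excitation of 3% per cycle. With a spectral mask, the method also identifies one of $d$ rotational levels with $\lceil\log_2 d\rceil$ non-destructive yes/no tests.

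## I. Introduction

A single molecule removes very little light from an infrared beam, so its absorption is usually inferred from what the light does to the molecule. For trapped ions, the effect can be the loss of a weakly bound tag [2] or the photon recoil [3,4]. Wu et al. [1] amplified the recoil with a motional cat state [5] and recorded the O–H stretching band of one CaOH⁺ ion. Their broadband pulses address all thermally occupied rotational states, so no state preparation is required. However, the reported signal is 0.12(1), the molecule is excited in up to half of the cycles, and the absolute magnitude of the spectrum remains unexplained. Recoil can also provide absolute cross sections in matter-wave interferometry [6], again through real absorption.

Quantum logic with an optical dipole force avoids absorption [7–10]. It has been used to measure line strengths [9] and to search for lines [11]. A single-frequency lattice, however, measures a dispersion, which depends on the distance to every line of the occupied state. Recent quantum logic spectroscopy has accordingly started from a prepared state [12] or waited for one rare thermal state [13].

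We combine the state independence of broadband spectroscopy with the gentleness of the dipole force. Two known ingredients enter. Pulsed lasers can form a running lattice for a trapped ion [14]. In addition, a sum of poles with positive weights has a Lorentzian (Cauchy) distribution when it is sampled at a random point. This fact goes back to Boole [15] and is treated in general form by Aizenman and Warzel [16].

In this work, we show that a comb lattice with a random offset realizes this distribution, and that its width is the absorption signal. We give a sequence that cancels all non-resonant forces, and we derive the atomic signal in closed form. The work is theoretical, and all predictions are evaluations of the formulas given below.

## II. Detection without absorption

We consider an atomic and a molecular ion that share an axial mode of frequency $\omega_z$. The position of the molecule is $\hat z=z_0(\hat a+\hat a^\dagger)$. The molecule is in an unknown energy eigenstate $|g\rangle$ and has transitions to states $|e\rangle$ at frequencies $\omega_e$, with Lamb-Dicke parameters $\eta_e=z_0\omega_e/c$. Incoherent light of spectral intensity $I(\omega)$ would drive these transitions at rates $\gamma_e$, with total

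$$
\Gamma=\sum_e\gamma_e=\int\frac{\sigma_g(\omega)I(\omega)}{\hbar\omega}\,d\omega , \tag{1}
$$

where $\sigma_g$ is the absorption cross section. We write $\eta=\sum_e\eta_e\gamma_e/\Gamma$.

In Ref. [1], all pulses travel in one direction and arrive at the same phase of the motion. In that arrangement, the change $\Delta P$ that the molecule causes in the probability of any atomic outcome obeys

$$
|\Delta P|\le p_\text{exc}, \tag{2}
$$

where $p_\text{exc}$ is the probability that the molecule leaves $|g\rangle$ (see Methods A). Neither a larger cat state nor a stronger laser lifts this limit.

We instead use two counter-propagating combs. Each has the spectral envelope $I(\omega)/2$ and the pulse period $T=1/f_\text{rep}$, and their pulses overlap at the molecule. Their teeth lie at $(2\pi n+\vartheta)/T\pm\omega_z/2$, where $\vartheta$ is the carrier-envelope phase slip, which we call the offset. The combs form a running lattice whose phase $\phi$ sets the direction of the displacement in phase space. One cycle consists of four steps:

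1. Cool the mode and draw two offsets $\vartheta_1,\vartheta_2$ independently and uniformly from $[0,2\pi)$.
2. Apply the lattice for a time $t/2$ with offset $\vartheta_1$ and $\phi=0$.
3. Apply it for a time $t/2$ with offset $\vartheta_2$ and $\phi=\pi$.
4. Read out the motion with the atom.

Steps 2 and 3 may be divided into shorter segments and interleaved. The atom stays in its ground state until step 4.

We model the molecule as a closed system with any finite number of levels and arbitrary dipole matrix elements. We make two assumptions about $|g\rangle$. First, it has no downward transition inside the laser spectrum. Second, no state that is Raman coupled to it differs from it in energy by an integer multiple of $\hbar\omega_z$, including zero. The second assumption holds generically in a bias field.

We take the limit of weak pulses at fixed fluence, followed by the Lamb-Dicke limit at fixed $\eta\Gamma t$. As shown in Methods B, $p_\text{exc}$ then tends to zero and the mode undergoes a displacement $\hat D(\beta)$ with

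$$
\beta=\frac t2\,[\,b(\vartheta_1)-b(\vartheta_2)\,],\qquad
b(\vartheta)=\frac14\sum_{e,\pm}\eta_e\gamma_e\cot\frac{\vartheta-\omega_eT\pm\omega_zT/2}{2}. \tag{3}
$$

Each cotangent is the sum of the light shifts of one line by the teeth of one comb. Forces that do not depend on the offset have cancelled. These include the force on the atom, the force due to the electronic polarizability of the molecule, and the dispersion of all lines outside the laser spectrum.

A single value of $\beta$ cannot be predicted without a precise line list. Its distribution over the offsets, however, does not contain the line positions (see Methods C):

$$
p(\beta)=\frac1\pi\frac{w}{\beta^2+w^2},\qquad
w=\frac{\eta\Gamma t}{2}=\frac{z_0t}{2\hbar c}\int\sigma_g(\omega)I(\omega)\,d\omega . \tag{4}
$$

This is our main result. The median of $|\beta|$ corresponds to $\Gamma t/2$ photon recoils. That is half the momentum that an unsaturable absorber would collect, although the molecule stays in $|g\rangle$.

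The width $w$ can be measured with one state-dependent displacement $\hat D(\alpha\hat\sigma_x)$, with imaginary $\alpha$, applied after the exposure [17]. The atom is then excited with probability $(1-\mathcal C)/2$, where

$$
\mathcal C=\mathcal C_0\,e^{-4|\alpha|w}
=\mathcal C_0\exp\!\left[-\frac{2|\alpha|z_0t}{\hbar c}\int\sigma_g(\omega)I(\omega)\,d\omega\right]. \tag{5}
$$

Here $\mathcal C_0=e^{-2|\alpha|^2(2\bar n+1)}$ is the contrast without infrared light, and $\bar n$ is the thermal occupation at readout. Equation (5) is a Beer-Lambert law for one molecule, with the atomic contrast in place of the transmission. It gives the absolute cross section, weighted by the laser spectrum, without a model of the excitation dynamics. For a thermal molecule, Eq. (5) is averaged over $g$, and its initial slope in $t$ gives the thermal cross section.

To decide whether a band is present, it is better to test whether the mode has left its ground state, for instance by adiabatic passage on the red sideband [11,18]. We call a positive outcome a click. The probability of no click is

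$$
P_0=\frac{e^{x^2}\operatorname{erfc}x}{1+\bar n}\le\frac{1}{\sqrt\pi\,w},\qquad x=\frac{w}{\sqrt{1+\bar n}} . \tag{6}
$$

Without a band, $w=0$ and $P_0=1/(1+\bar n)$. For a cold mode and large $w$, we therefore obtain $\Delta P\to1$ together with $p_\text{exc}\to0$, which Eq. (2) forbids for synchronized recoil detection.

The method also needs less light than recoil heating by unsynchronized absorption and stimulated emission [4]. That process adds $\eta^2\Gamma t$ quanta and requires $\Gamma t\sim\eta^{-2}$ for a click, whereas Eq. (6) requires $\Gamma t\sim\eta^{-1}$.

## III. Molecular spectroscopy

We now apply these results to the O–H stretching band of CaOH⁺. We keep the trap, the average intensity and the laser bandwidth of Ref. [1], and replace the 100 kHz source by a coherent comb with $f_\text{rep}=1$ GHz. At the band center, the orientation-averaged rate is $\bar\Gamma=3.6\times10^4$ s⁻¹ (see Methods D). An exposure of 5 ms gives $w=2.7$, or about 90 recoils.

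With $\bar n=0.05$, Eq. (6) gives a click probability of 0.81, compared with 0.048 without the band. For circular polarization, every rotational state with $J\le63$ has $w\ge1.33$ and a click probability of at least 0.659. Declaring the band present after at least three clicks in nine cycles then keeps both error probabilities below 1% for each of these states.

| | Cat state recoil [1] | Comb lattice (predicted) |
|---|---|---|
| Illumination per cycle | 0.34 ms | 5 ms |
| $\Delta P$ per cycle | 0.06 | 0.76, and at least 0.61 for $J\le63$ |
| Cycles for 1% errors | about 1500 | 9 |
| Molecular excitation per cycle | up to 0.5 | about 0.03 (estimate) |

The recoil column uses the reported peak-to-peak signal $2\Delta P=0.12$, measured at 3703 cm⁻¹. Even if the molecule absorbed a photon in every cycle, the calibration in Ref. [1] would give $\Delta P=0.18$ and require about 150 cycles. The comb column assumes ideal readout. Its last entry comes from the rare offsets that place a tooth close to a line (see Methods E).

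A spectrum is obtained by tuning or filtering the envelope $I(\omega)$. The photon energy has dropped out of the last form of Eq. (4), so a given cross section and fluence produce the same signal at any wavelength. The lower limit of 2000 cm⁻¹ quoted in Ref. [1], which stems from the size of a single recoil, does not apply. The first assumption on $|g\rangle$ must still hold, so low-frequency bands call for a cold molecule.

Filtering also turns the method into a state measurement. If a mask blocks all lines of $|g\rangle$, Eq. (3) gives $\beta=0$, even when neighboring frequencies are transmitted. One can therefore ask non-destructively whether the molecule is in any chosen set of spectrally separable rotational levels. Halving the set repeatedly finds one of $d$ levels with $\lceil\log_2d\rceil$ questions (see Methods F). The use of shaped light for state preparation was anticipated in Ref. [1], and adaptive searches based on other measurements were proposed in Ref. [19]. The present test needs no population transfer, and the lines must be known only to the resolution of the mask.

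The method requires lines that are much narrower than the tooth spacing, and only a modest number of strong lines from each state. It is therefore suited to small polyatomic ions such as CaOH⁺. For bands broadened into a continuum by vibrational redistribution or predissociation, real absorption cannot be avoided in this way.

## Methods

### A. Limit of recoil detection

Let short pulses travel along $z$ and arrive at multiples of the trap period. In the interaction picture they all see the same operator $\hat z$, so the position of the molecule only delays the whole train by $\hat z/c$. A delay conjugates the propagator with the free molecular evolution. For any molecular eigenstate $|l\rangle$,

$$
\langle l|\hat U(\hat z)|g\rangle=e^{i(E_l-E_g)\hat z/\hbar c}\,\langle l|\hat U(0)|g\rangle . \tag{7}
$$

For $l=g$ this does not act on the motion. After tracing out the molecule, any state $\rho$ of atom and motion becomes $(1-p_\text{exc})\rho+p_\text{exc}\rho'$ for some state $\rho'$. Equation (2) follows.

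### B. Dynamics in the comb lattice

We set $f_\text{rep}=K\omega_z/2\pi$ with an integer $K\ge3$ and define $\epsilon=\omega_zT/2=\pi/K$. The field at time $s$ is

$$
E(z,s)=\frac{\lambda}{\sqrt2}\sum_{j}\sum_\pm e^{-ij\vartheta}\,e^{\mp i(j\epsilon+\phi/2)}\,\mathcal E(s-jT\mp z/c)+\text{c.c.} \tag{8}
$$

Here $\mathcal E$ is the positive-frequency part of one pulse, including its polarization, and $\lambda$ scales the amplitude. For $N$ pulses, the weak-pulse limit is $\lambda\to0$ at fixed $N\lambda^2$.

The ions do not move during a pulse, so pulse $j$ sees the position $\hat z_j=z_0(\hat ae^{-2ij\epsilon}+\hat a^\dagger e^{2ij\epsilon})$. Its interaction-picture propagator has the Dyson expansion

$$
U_j=1+\lambda X_j+\lambda^2Y_j+O(\lambda^3), \tag{9}
$$

uniformly in $j$ and in operator norm, with $X_j^\dagger=-X_j$.

The index $j$ enters only through the offset phase, the Bohr phases of the molecule, and factors of period $2K$. Hence $X_j$ and $Y_j$ are finite sums of bounded operators multiplied by phases $e^{ij\nu}$. An overbar denotes the component with $\nu\equiv0\pmod{2\pi}$. We exclude the finitely many offsets for which a term of first or second order that contains $e^{\pm ij\vartheta}$ or $e^{\pm2ij\vartheta}$ has $\nu\equiv0$. In particular, $\overline X=0$.

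We now use second-order averaging. Let $Z_j$ and $W_j$ be the zero-mean solutions of

$$
Z_{j+1}-Z_j=X_j,\qquad W_{j+1}-W_j=Y_j+X_jZ_j-G,\qquad G=\overline{Y+XZ}. \tag{10}
$$

They are obtained by dividing each Fourier component by $e^{i\nu}-1$ and are therefore bounded in $j$. With $M_j=1+\lambda Z_j+\lambda^2W_j$, a comparison of orders gives

$$
U_jM_j=M_{j+1}e^{\lambda^2G}+O(\lambda^3).
$$

Iterating this relation and using $M_j=1+O(\lambda)$, we find

$$
U_{N-1}\cdots U_0=e^{N\lambda^2G}+O(\lambda+N\lambda^3). \tag{11}
$$

The error is $O(\lambda)$ at fixed $N\lambda^2$. The exponential is thus a limit of unitaries for every value of $N\lambda^2$, so $G$ is anti-Hermitian.

A contribution to $\langle g'|G|g\rangle$ carries no net offset phase. Its frequency is $(E_{g'}-E_g)T/\hbar$ plus an even multiple of $\epsilon$. This vanishes modulo $2\pi$ only if $E_{g'}-E_g$ is a multiple of $\hbar\omega_z$, which the second assumption excludes for $g'\neq g$. Therefore $G$ preserves $|g\rangle$, and Eq. (11) gives $p_\text{exc}=O(\lambda^2)$.

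It remains to compute the diagonal element. By the first assumption, only upward transitions contribute to $X_j|g\rangle$. Integrating Eq. (8) over one pulse gives

$$
X_j|g\rangle=-i\sum_eA_e\,e^{-ij\delta_e}\sqrt2\cos\!\left(\frac{\omega_e\hat z_j}{c}-j\epsilon-\frac\phi2\right)|e\rangle , \tag{12}
$$

where $\delta_e=\vartheta-\omega_eT$. The quantity $\lambda^2|A_e|^2=\gamma_eT$ is the excitation probability for one pulse that carries the energy of both beams.

We expand the factor $\sqrt2\cos(\cdots)$ as $\sum_qF_{eq}e^{-ijq\epsilon}$, where $q$ runs over the odd residues modulo $2K$. Equations (10) and (12) then yield

$$
\langle g|\overline{XZ}|g\rangle=-\sum_{e,q}\frac{|A_e|^2F_{eq}^\dagger F_{eq}}{e^{-i(\delta_e+q\epsilon)}-1}. \tag{13}
$$

We use $(e^{-i\nu}-1)^{-1}=-\tfrac12+\tfrac i2\cot\tfrac\nu2$ and keep the anti-Hermitian part of $G$. The effective motional Hamiltonian $H=i\hbar\lambda^2\langle g|G|g\rangle/T$ is

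$$
H=H_\text{bg}+\frac\hbar2\sum_{e,q}\gamma_e\cot\!\left(\frac{\delta_e+q\epsilon}{2}\right)F_{eq}^\dagger F_{eq}. \tag{14}
$$

The background $H_\text{bg}$ stems from $\overline Y$. It describes two interactions within the same pulse, so it does not depend on $\vartheta$. If both interactions involve the same beam, the position is only a delay, and Eq. (7) shows that the term is a constant. If they involve different beams, the term is proportional to $e^{\pm i\phi}$. Up to a constant, $H_\text{bg}$ therefore changes sign under $\phi\to\phi+\pi$. The atom has no lines in the laser spectrum and adds a term of the same kind.

Expanding Eq. (12) in $\eta_e$ gives

$$
F_{e,1}=F_{e,-1}^\dagger=\frac{e^{-i\phi/2}-i\eta_e\hat a\,e^{i\phi/2}}{\sqrt2}+O(\eta_e^2), \tag{15}
$$

and all other $F_{eq}$ are $O(\eta_e)$. For both $q=1$ and $q=-1$,

$$
F_{eq}^\dagger F_{eq}=\tfrac12\left[1+i\eta_e\left(\hat a^\dagger e^{-i\phi}-\hat ae^{i\phi}\right)\right]+O(\eta_e^2).
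$$

Dropping constants, we obtain

$$
H=H_\text{bg}+i\hbar\,b(\vartheta)\left(\hat a^\dagger e^{-i\phi}-\hat ae^{i\phi}\right)+O(\hbar\eta^2\Gamma), \tag{16}
$$

with $b$ as in Eq. (3). To the same order, $H_\text{bg}$ is linear in $\hat a$ and $\hat a^\dagger$.

Each segment is thus a displacement. Displacements add up to a global phase, so the background cancels between steps 2 and 3, which proves Eq. (3). On displaced thermal states, the neglected terms contribute $O(\eta^2\Gamma t)=O(\eta w)$ and vanish in the Lamb-Dicke limit.

The error constants depend on the offsets, but both limits hold for almost every pair $(\vartheta_1,\vartheta_2)$. Probabilities are bounded by one, so dominated convergence extends the limits to all offset-averaged probabilities, including $p_\text{exc}$.

### C. Averaging over the offset

We include the standard argument [16] for completeness. Let

$$
f(\vartheta)=\sum_mc_m\cot\frac{\vartheta-\vartheta_m}{2},\qquad h(\zeta)=\sum_mc_m\frac{e^{i\vartheta_m}+\zeta}{e^{i\vartheta_m}-\zeta},
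$$

with $c_m\ge0$. The function $h$ is analytic in the unit disk, where

$$
\operatorname{Re}h=\sum_mc_m\frac{1-|\zeta|^2}{|e^{i\vartheta_m}-\zeta|^2}\ge0 .
$$

On the boundary, $h(e^{i\vartheta})=if(\vartheta)$. For $u\ge0$, the function $e^{-uh}$ is bounded and analytic, so its boundary average equals its value at $\zeta=0$. Complex conjugation covers $u<0$, and

$$
\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,e^{-iuf(\vartheta)}=\exp\Big(-|u|\sum_mc_m\Big). \tag{17}
$$

The weights in $b$ are nonnegative and sum to $\eta\Gamma/2$. For independent offsets, Eq. (3) therefore gives $\langle e^{iu\beta}\rangle=e^{-|u|\eta\Gamma t/2}$. This is the characteristic function of Eq. (4).

Heating acts as random displacements, which commute with $\hat D(\beta)$ as channels. The final state is thus a displaced thermal state, for which

$$
\langle\hat D(2i|\alpha|)\rangle=\mathcal C_0\,e^{4i|\alpha|\beta},\qquad
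\langle0|\rho|0\rangle=\frac{e^{-\beta^2/(1+\bar n)}}{1+\bar n}. \tag{18}
$$

The pulse $\hat D(\alpha\hat\sigma_x)$ excites the atom with probability $[1-\operatorname{Re}\langle\hat D(2\alpha)\rangle]/2$, so averaging the first expression gives Eq. (5). Averaging the second gives the Voigt integral in Eq. (6). The inequality there follows from $e^{x^2}\operatorname{erfc}x\le1/(\sqrt\pi x)$.

### D. Parameters for CaOH⁺

From Ref. [1] we take $\nu_0=3783$ cm⁻¹, the oscillator strength $f_{eg}=3.7\times10^{-5}$, $\eta=0.03$ and $\omega_z/2\pi=400$ kHz. We also take the average intensity $1.1\times10^4$ W cm⁻² and a Gaussian spectrum of full width $\Delta\nu=126.7$ cm⁻¹. With the classical electron radius $r_e$, the effective cross section at the band center is

$$
\bar\sigma=\pi r_ef_{eg}\,\frac{2\sqrt{\ln2/\pi}}{\Delta\nu}=2.43\times10^{-19}\ \text{cm}^2 . \tag{19}
$$

The photon flux is $1.46\times10^{23}$ cm⁻² s⁻¹. This gives $\bar\Gamma=3.56\times10^4$ s⁻¹ and $w=2.67$ at $t=5$ ms.

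For the state dependence, we treat the vibrational ground state as a rigid linear rotor with an assumed $B=0.37$ cm⁻¹ and neglect nuclear spin. The levels $J\le63$ hold 99.9% of its rotational population at room temperature. Both beams drive $\sigma_+$ transitions with respect to a magnetic field along the trap axis.

Relative to the orientation average, the total line strength from $|J,M\rangle$ is

$$
\frac32\langle\sin^2\theta\rangle=\frac32\left[1-\frac{2J^2+2J-1-2M^2}{(2J-1)(2J+3)}\right], \tag{20}
$$

where $\theta$ is the angle between the molecular and trap axes. This factor is at least 0.6 for all $J$ and at least 0.749 for $J>20$. The lines lie within $2B(J+1)$ of $\nu_0$. There, the product of wavenumber and spectral intensity is at least 0.95 of its central value for $J\le20$, and at least 0.67 of it for $J\le63$. Hence $w\ge2.67/2$ for all $J\le63$.

Heating at a rate $\dot n$ damps the contrast of a cat state at the rate $4|\alpha|^2\dot n$. Attributing the entire decay measured in Ref. [1], with time constant 0.92 ms at $|\alpha|=6.5$, to heating gives $\dot n=6.4$ s⁻¹. This adds 0.03 quanta in 5 ms. With an assumed 0.02 quanta after cooling, $\bar n=0.05$.

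Cycles with fresh offsets are independent for a given $g$. The binomial probability of at least three clicks in nine is 0.7% at the background click probability $0.05/1.05$. The probability of fewer than three is 0.95% at a click probability of 0.659.

For the recoil method, we compare the outcome probabilities $1/2$ and $P=1/2+\Delta P$. In the normal approximation, 1% errors require

$$
\left[\frac{2.33\left(1/2+\sqrt{P(1-P)}\right)}{\Delta P}\right]^2
$$

cycles. Certain absorption corresponds to $2\Delta P=0.52\sin(4\times0.03\times6.5)=0.37$.

### E. Experimental imperfections

The corrections in this section are leading-order estimates and are not rigorous bounds. We consider $L$ lines from $|g\rangle$, with $L=2$ in the example.

The weak-pulse limit fails when a tooth lies within about one Rabi frequency of a line. At an antinode, this Rabi frequency is $\sqrt{8\gamma_e/T}$. The probability that either offset falls into such a window is at most

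$$
\frac2\pi\sum_e\sqrt{8\gamma_eT}\le\frac2\pi\sqrt{8L\Gamma T}\approx1.5\%. \tag{21}
$$

Outside these windows, the relative correction to the force is of order $\gamma_eT/\sin^2(\delta_e/2)$.

A finite upper-state lifetime $\tau$ allows scattering in the wings of a line. For one line, one beam and one offset, the mean number of events is $y/\sin^2(\delta/2)$. Here $y=\gamma_etT/16\tau$, and $\delta$ is the detuning multiplied by $T$. The offset average of $1-\exp[-y/\sin^2(\delta/2)]$ is $\operatorname{erf}\sqrt y\le2\sqrt{y/\pi}$. The $4L$ contributions sum to at most

$$
2\sqrt{\frac{L\Gamma tT}{\pi\tau}}\approx1.3\% \tag{22}
$$

for $\tau=2.8$ ms [1]. Equations (21) and (22) together give the estimate of 3%, and both fall as $f_\text{rep}^{-1/2}$. Equation (22) does not decrease with intensity at fixed fluence, so it sets the floor for a real molecule. A Lorentzian linewidth of the comb teeth adds to $1/\tau$.

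At $w=2.7$, one exposure in ten reaches $|\beta|>1/2\eta$ and leaves the Lamb-Dicke regime. Equation (6) counts these strongly excited cases as clicks. Quantitative measurements with Eq. (5) should use a smaller $w$ and a correspondingly larger $|\alpha|$.

Over 5 ms, the motional coherence time of 85 ms reported in Ref. [1] reduces the mean displacement by 3%. The reported trap frequency variation of 50 Hz reduces its magnitude by 10%. About 15% more intensity would compensate for both.

The largest background is expected from the polarizability of Ca⁺, which is 76 a.u. [20]. The cross section $\bar\sigma$ corresponds to 5.5 a.u. The two lattice settings should therefore be interleaved rapidly and matched in intensity to a few parts in a thousand.

### F. Non-destructive state detection

Consider $d$ classes of states, such as rotational levels. Suppose that a mask can transmit lines of any chosen set of classes while blocking all lines of the others, and that every chosen state then has $w\ge w_\text{min}>0$. For a rigid linear rotor, this requires resolving the line spacing $2B$.

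By Eq. (6), the click probability of a chosen state exceeds that of a blocked state by at least

$$
\Delta=P_0(w=0)-P_0(w=w_\text{min}).
$$

We repeat the cycle $r$ times and place the threshold at the midpoint. Hoeffding's inequality bounds the error of the answer by $e^{-r\Delta^2/2}$.

In the limit of Methods B the molecule stays in $|g\rangle$, so successive questions concern the same state. Bisection uses $m=\lceil\log_2d\rceil$ questions. By the union bound, it identifies the class with error at most $\varepsilon$ after

$$
m\left\lceil\frac{2}{\Delta^2}\ln\frac m\varepsilon\right\rceil \tag{23}
$$

cycles, and it leaves the molecule in that class. In practice, the disturbances of Methods E and blackbody transitions accumulate during the search, which favors a high repetition rate and a cold environment.
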